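\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{setspace}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[title]{appendix}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\E}{\mathbf{E}}
\renewcommand{\d}{\mathop{}\!\mathrm{d}}
\newcommand{\tl}{\underline\theta}
\newcommand{\tu}{\bar\theta}
\newcommand{\one}{\mathbf{1}}

\title{Optimal Ratings by Revealed Preference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\onehalfspacing

\begin{abstract}
A principal designs a possibly stochastic rating to raise the quality chosen by a privately informed agent, whom the market pays according to the rating. Xiao (2024) shows by optimal control that lower censorship is optimal if the ability density is single-peaked with increasing elasticity beyond its mode, and that a pass/fail test is optimal if the density is increasing. I give a short elementary proof. Given any rating, set the minimum standard at the highest quality that some type below the mode would be willing to switch to if it were paid at face value. Three revealed-preference inequalities, Jensen's inequality, and one integration by parts show that lower censorship with this standard does at least as well. I also give direct proofs of Xiao's deterministic benchmark, general condition for pass/fail tests, and converse on the value of randomization.
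\end{abstract}

\newpage

\section{Introduction}

Schools and certifiers often cannot pay for quality, but they do control what employers and buyers learn about it. Many of them use one of two rules. A \emph{pass/fail test} reports only whether quality meets a minimum standard. \emph{Lower censorship} reports quality exactly when the standard is met and says nothing otherwise. A rating could also be random, which would let it overpay some agents and underpay others. Can such a rating elicit more quality than the two simple rules?

\citet{Xiao2024} shows that for many ability distributions it cannot. The main theorem of that paper, Proposition~\ref{prop:main} below, says that lower censorship maximizes expected quality among all ratings if the density $f$ is single-peaked and its elasticity $-\theta f'(\theta)/f(\theta)$ is increasing beyond the mode. This covers every log-concave density and every increasing density. In the latter case a pass/fail test is optimal too.

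Xiao's proof is a verification argument. It develops a sufficiency theorem for control problems with monotonicity, equality, and state constraints, and it locates a candidate standard through a supporting-line lemma. It then constructs four multipliers region by region, using a concave envelope, and checks their signs, jumps, and boundary values.

In this paper, I prove the theorem by a direct comparison that needs none of these steps. Expected quality is a weighted sum of the agent's equilibrium payoffs, with the elasticity as the weight. The principal therefore wants payoffs to be low below the mode and high above it. Given an arbitrary rating, I ask for the highest quality that some type below the mode would be willing to switch to if it were paid at face value, and I make that quality the standard of a lower censorship. No type below the mode gains from this change. A type above the mode loses only if he already met the standard, and then by no more than the amount by which he was overpaid. Bayes' rule prevents any upper tail of types from being overpaid on average. Under increasing weights, the change therefore cannot reduce expected quality.

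The whole argument consists of Lemma~\ref{lem:basic}, Lemma~\ref{lem:compare}, and one sentence that combines them. It also says explicitly which lower censorship improves on a given rating. For completeness, I prove the remaining clauses of Xiao's theorem and the two results that accompany it: the deterministic benchmark and the converse. All proofs are self-contained. I do not revisit Xiao's general optimality certificates, numerical examples, or, apart from Remark~\ref{rem:alpha}, extensions to other objectives.

\paragraph*{Literature Review.}
The model and Propositions~\ref{prop:det}--\ref{prop:converse} are those of \citet{Xiao2024}, where they carry the same numbers. I know of no other earlier proof of Proposition~\ref{prop:main}. \citet{Zapechelnyuk2020} established the optimality of lower censorship among deterministic ratings under a single-peaked density, by way of an equivalence with delegation. \citet{RodinaFarragut2020} study deterministic grading in a related model and observe that random grades can raise investment. The majorization property of interim wages in Lemma~\ref{lem:basic} is due to \citet{SaeediShourideh2020} and \citet{Xiao2024}. I use only its easy direction.

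Writing the designer's objective as a weighted integral of indirect utility is a familiar method, built on \citet{Rochet1987}. In persuasion, \citet{KMZL2017} use it to derive censorship when the weight changes sign once; see also \citet{KMZ2022}. \citet{Kleiner2022} and \citet{AugiasUhe2025} apply it to delegation. I borrow from this literature the plan of lowering indirect utility where the weight is negative and raising it where the weight is positive. In those problems, indirect utility is bounded pointwise by the payoff from full information or full discretion. Stochastic ratings obey no such bound, since a type who is pooled with his betters can earn more than under full revelation. The contribution here is Lemma~\ref{lem:compare}, which makes the comparison work without it.

For the converse, I follow \citet{Xiao2024} in perturbing a revealing region near two types. The perturbation uses a rating that randomizes between disclosure and a common signal, as in that paper and \citet{AlbanoLizzeri2001}.

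\section{The Model}\label{sec:model}

\subsection{Setup}

\paragraph*{Agent.}
Ability $\theta\in\Theta=[\tl,\tu]$, with $0<\tl<\tu$, is the agent's private information. Its distribution $F$ has a positive, continuously differentiable density $f$ on $\Theta$. Quality $x$ costs $c(x)/\theta$. The function $c$ is twice continuously differentiable, with $c(0)=c'(0)=0$, $c''(x)>0$ for $x>0$, and $\lim_{x\to\infty}c'(x)>\tu$. The agent chooses from $Q=[0,q_{\max}]$, where $q_{\max}>0$ solves $c(q_{\max})=\tu q_{\max}$.

\paragraph*{Principal and market.}
The principal commits to a \emph{rating}, a Markov kernel from qualities to signals. The agent chooses his quality and whether to be rated. If he declines, the signal is $\varnothing$. The market sees the signal $s$ and pays its posterior mean of quality, $\omega(s)\geq0$. The agent maximizes his expected wage minus his cost. The principal maximizes expected quality and selects among perfect Bayesian equilibria.

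\paragraph*{Elasticity.}
Monotonicity is meant in the weak sense throughout. The density is \emph{single-peaked at} $m\in\Theta$ if it is increasing on $[\tl,m]$ and decreasing on $[m,\tu]$. Its elasticity is
\[
\epsilon(\theta)=-\frac{\theta f'(\theta)}{f(\theta)}.
\]

\subsection{Outcomes and Payoffs}

An \emph{outcome} is a pair $(q,w)$ arising in an equilibrium of some rating, where $q(\theta)$ is the quality of type $\theta$ and $w(\theta)=\E[\omega(s)\mid\theta]$ is his expected wage. A type can imitate any other type or choose zero quality, so his payoff $u(\theta)$ satisfies
\begin{equation}\label{eq:IC}
u(\theta):=w(\theta)-\frac{c(q(\theta))}{\theta}
=\max_{\theta'\in\Theta}\Bigl\{w(\theta')-\frac{c(q(\theta'))}{\theta}\Bigr\}\geq0 .
\end{equation}
Adding the incentive constraints of two types shows that $q$ is increasing, and hence so is $w$. Since $\theta u(\theta)$ is an upper envelope of lines with bounded slopes, it is Lipschitz, and $(\theta u)'=w$ almost everywhere. I replace $q(\tu)$ and $w(\tu)$ by their left limits. This changes no expectation, and it preserves \eqref{eq:IC} because $u$ is continuous.

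\begin{lemma}\label{lem:basic}
Every outcome has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\E[w]=\E[q]$, $w(\tu)\leq q(\tu)$, and $\E[\psi\cdot(w-q)]\leq0$ for every bounded increasing $\psi\colon\Theta\to\mathbb{R}_+$.
\item Expected quality is given by
\begin{equation}\label{eq:identity}
\E[q]=\tu f(\tu)u(\tu)-\tl f(\tl)u(\tl)+\E[\epsilon u].
\end{equation}
\end{enumerate}
\end{lemma}

\section{The Deterministic Benchmark}\label{sec:det}

Under a deterministic rating, two types who send the same signal earn the same wage, so they must choose the same quality. The signal then identifies quality, and $w=q$ \citep[Claim~1]{Zapechelnyuk2020}.

\subsection{Two Simple Ratings}

Under full revelation, type $\theta$ chooses $q_f(\theta)=(c')^{-1}(\theta)$. For a type $t$, let $q_i(t)>0$ solve $c(q_i(t))=t\,q_i(t)$, and let $\theta_c(t)=c'(q_i(t))>t$. Both functions are strictly increasing. For example, $c(x)=x^2/2$ gives $q_f(\theta)=\theta$ and $q_i(t)=\theta_c(t)=2t$.

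\emph{Lower censorship with standard $k\in Q$} reveals every quality $x\geq k$ and sends the others to $\varnothing$, for which the market pays zero. Types below $c(k)/k$ choose zero, and the rest choose $\max\{k,q_f(\theta)\}$. (The standard $k=0$ is full revelation.) Type $\theta$ obtains
\[
u_k(\theta)=\max\bigl\{x-c(x)/\theta:\ x=0\text{ or }x\geq k\bigr\}.
\]
A \emph{pass/fail test with standard $k$} reports only whether $x\geq k$. When $k\geq q_f(\tu)$, nobody exceeds the standard under lower censorship, so the two ratings have the same outcome.

Let $V(k)$ be expected quality under lower censorship. It is continuous on $Q$, and I call any maximizer a \emph{best standard}. Standards up to $q_i(\tl)$ exclude nobody, so $V$ is increasing on $[0,q_i(\tl)]$. Also $V(q_{\max})=0$. Some best standard therefore has the form $q_i(t)$ with $t\in[\tl,\tu)$, and I call such a $t$ a \emph{best cutoff}.

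The next lemma is the main step. It applies to every outcome, stochastic or not.

\begin{lemma}[Comparison]\label{lem:compare}
Let $f$ be single-peaked at $m$, and let $(q,w)$ be an outcome. Let $k$ be the largest $x\geq0$ such that
\begin{equation}\label{eq:k}
x-c(x)/a\geq u(a)\quad\text{for some type }a\in[\tl,m],
\end{equation}
and let $k=0$ if there is no such $x$. Then
\begin{equation}\label{eq:compare}
\E[q]-V(k)\leq\int_m^{\tu}\epsilon\,\one\{q\geq k\}\,(w-q)\d F .
\end{equation}
\end{lemma}

\paragraph*{Intuition.}
Replace the given rating by lower censorship with standard $k$. The standard is high enough that no type below the mode gains. Yet some type below the mode is willing to meet it, and so by single crossing is every type above the mode who used to fall short of it. A type who used to meet it can keep his quality and be paid at face value, losing at most $w-q$. Substituting these three observations into \eqref{eq:identity} gives \eqref{eq:compare}.

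\subsection{Optimal Deterministic Ratings}

Set $F=1$ above $\tu$. For $t\in[\tl,\tu)$, define
\[
A(t)=\frac{F(\theta_c(t))-F(t)}{\theta_c(t)-t},
\]
and consider Xiao's two conditions:\footnote{Xiao imposes (S) on all of $[0,\theta_c(t)]$. The part outside $\Theta$ is not needed here.}
\begin{description}[labelindent=1em]
\item[(S)] $F(\theta)-F(t)\geq A(t)(\theta-t)$ for all $\theta\in\Theta$ with $\theta\leq\theta_c(t)$.
\item[(C)] $f$ is decreasing on $\Theta\cap[\theta_c(t),\infty)$.
\end{description}

\begin{proposition}[\citealp{Zapechelnyuk2020,Xiao2024}]\label{prop:det}
Suppose that only deterministic ratings are allowed.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $f$ is single-peaked, lower censorship with any best standard is optimal. If, moreover, $f$ is increasing or $\theta_c(\tl)\geq\tu$, a pass/fail test is optimal too. If $f$ is decreasing, $q_i(\tl)$ is a best standard.
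\item If $t\in[\tl,\tu)$ satisfies \textup{(S)} and \textup{(C)}, lower censorship with standard $q_i(t)$ is optimal. So is the pass/fail test with this standard if $\theta_c(t)\geq\tu$.
\end{enumerate}
\end{proposition}

The first claim is immediate from Lemma~\ref{lem:compare}, because $w=q$ makes the right-hand side of \eqref{eq:compare} vanish.

\section{Stochastic Ratings}\label{sec:stoch}

\subsection{When is randomization useless?}

I now turn to the main theorem. Call $\sigma$ a \emph{strict subgradient} of $F$ at $t$ if $F(\theta)-F(t)>\sigma(\theta-t)$ for all $\theta\in\Theta\setminus\{t\}$.

\begin{proposition}[\citealp{Xiao2024}]\label{prop:main}
Suppose that all ratings are allowed.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $f$ is single-peaked at $m$ and $\epsilon$ is increasing on $[m,\tu]$, lower censorship with any best standard is optimal. This applies whenever $f$ is log-concave or increasing. If $f$ is increasing, a pass/fail test is optimal too.
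\item If $t\in[\tl,\tu)$ satisfies \textup{(S)} and $\theta_c(t)\geq\tu$, then lower censorship and the pass/fail test with standard $q_i(t)$ are both optimal.
\item The hypothesis of \textup{(b)} holds if $A(t)$ is a strict subgradient of $F$ at $t$. For a best cutoff $t$, it also holds if $f(t)$ is a strict subgradient of $F$ at $t$, or if $f$ is single-peaked and $\theta_c(\tl)\geq\tu$.\footnote{The clause on $f(t)$ must refer to a best cutoff, which is how I read Xiao's $\theta_0^*$. If $f$ is strictly increasing, $f(t)$ is a strict subgradient at every $t$.}
\end{enumerate}
\end{proposition}

Part (a) is where the two lemmas meet. The right-hand side of \eqref{eq:compare} weights the overpayment $w-q$ by an increasing function, and Lemma~\ref{lem:basic}(a) says that any such weighted sum is nonpositive. Parts (b) and (c) do not use Lemma~\ref{lem:compare}. They rest on the observation that (S) bounds the probability of each upper set of types by a linear function of its lower endpoint.

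\begin{remark}\label{rem:alpha}
Suppose that the principal maximizes $\E[q-\alpha c(q)/\theta]$ for some $\alpha\in[0,1)$. This equals $(1-\alpha)\E[q]+\alpha\E[u]$. In \eqref{eq:identity}, the boundary terms are then multiplied by $1-\alpha$, and $\epsilon$ becomes $(1-\alpha)\epsilon+\alpha$. If $\epsilon$ is increasing on $\Theta$, so is the new weight. Choose $m$ so that this weight is nonpositive on $[\tl,m)$ and nonnegative on $(m,\tu]$. The proofs of Lemma~\ref{lem:compare} and Proposition~\ref{prop:main}(a) then show that lower censorship is optimal among all ratings, a result for which \citet[Appendix~D.3]{Xiao2024} constructs a second set of multipliers.
\end{remark}

\subsection{When does randomization help?}

Identity \eqref{eq:identity} also explains the converse. Pooling a low quality with a high one moves payoff from a higher type to a lower type. If the lower type has the larger elasticity, expected quality rises.

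\begin{proposition}[\citealp{Xiao2024}]\label{prop:converse}
Suppose that an optimal deterministic rating has $q=q_f$ on an interval on which $\epsilon$ is not increasing. Then some stochastic rating does strictly better, so every optimal rating randomizes. In particular, this is the case if $f$ is decreasing and $\epsilon$ is not increasing on some subinterval of $(\theta_c(\tl),\tu)$.
\end{proposition}

\section{Conclusion}

The optimality of simple ratings can be established without first finding the optimal standard. Each rating points to a standard of its own, determined by the payoffs it gives to the types below the mode. Lower censorship with that standard does at least as well whenever the elasticity of the density rises beyond the mode. The role of the elasticity is also easy to see from this argument: it is the principal's weight on each type's payoff, and pooling can only move wages down the ability distribution.

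\begin{appendices}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Proofs}

\subsection{Proof for Section~\ref{sec:model}}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) Since $w=\E[\omega(s)\mid\theta]$ and $\omega(s)=\E[q\mid s]$, we have $\E[w]=\E[q]$. Fix $\tau\in\Theta$ and put $z=q(\tau)$. Applying Jensen's inequality twice and using that $q$ is increasing,
\[
\int_\tau^{\tu}(w-z)\d F\leq\E[(w-z)^+]\leq\E[(\omega(s)-z)^+]\leq\E[(q-z)^+]=\int_\tau^{\tu}(q-z)\d F .
\]
Thus $\int_\tau^{\tu}(w-q)\d F\leq0$ for every $\tau$. Dividing by $1-F(\tau)$ and letting $\tau\uparrow\tu$ gives $w(\tu)\leq q(\tu)$. The last claim follows from $\psi=\int_0^\infty\one\{\psi>y\}\d y$, because each set $\{\psi>y\}$ is an upper interval of $\Theta$.

(b) Integrate $\E[q]=\E[w]=\int_{\tl}^{\tu}(\theta u)'f\d\theta$ by parts, and use $-\theta f'=\epsilon f$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:det}}

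\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Because $u$ is continuous and nonnegative, the set of $x$ satisfying \eqref{eq:k} is a closed subset of $Q$. So $k\in Q$ is well defined. Let $g=u-u_k$, and consider three groups of types.

\emph{1. If $\theta\leq m$, then $g(\theta)\geq0$.}
By the definition of $k$, we have $x-c(x)/\theta\leq u(\theta)$ for all $x>k$, and by continuity for $x=k$. Since also $u(\theta)\geq0$, it follows that $u_k(\theta)\leq u(\theta)$.

\emph{2. If $\theta\geq m$ and $q(\theta)<k$, then $g(\theta)\leq0$.}
Here $k>0$, so some type $a\leq m\leq\theta$ satisfies
\[
k-c(k)/a\geq u(a)\geq w(\theta)-c(q(\theta))/a,
\]
where the second inequality is \eqref{eq:IC}. Since $c(k)>c(q(\theta))$, the outer inequality survives when $a$ is raised to $\theta$. Hence $u_k(\theta)\geq k-c(k)/\theta\geq u(\theta)$.

\emph{3. If $q(\theta)\geq k$, then $g(\theta)\leq w(\theta)-q(\theta)$.}
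Indeed, $u_k(\theta)\geq q(\theta)-c(q(\theta))/\theta$.

In summary, $g\geq0$ on $[\tl,m]$ and $g\leq\one\{q\geq k\}(w-q)$ on $[m,\tu]$. In particular $g(\tl)\geq0$, and $g(\tu)\leq0$ because $w(\tu)\leq q(\tu)$. Applying \eqref{eq:identity} to both ratings gives
\[
\E[q]-V(k)=\tu f(\tu)g(\tu)-\tl f(\tl)g(\tl)+\int_{\tl}^{m}\epsilon g\d F+\int_m^{\tu}\epsilon g\d F .
\]
As $\epsilon\leq0$ on $[\tl,m)$, each of the first three terms is nonpositive. As $\epsilon\geq0$ on $(m,\tu]$, the last term is at most the right-hand side of \eqref{eq:compare}.
\end{proof}

The next lemma is needed only for the clauses that involve Condition (S).

\begin{lemma}\label{lem:S}
Let $t\in[\tl,\tu)$ satisfy \textup{(S)}, and write $k=q_i(t)$, $r=\theta_c(t)$, and $b=\min\{r,\tu\}$. Every outcome satisfies
\begin{equation}\label{eq:S}
\int_{\tl}^{b}w\d F\leq A(t)\bigl[r\,w(b)-c(q(b))\bigr],
\end{equation}
with equality under lower censorship with standard $k$. If $r\geq\tu$, every outcome satisfies $\E[q]\leq V(k)$.
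\end{lemma}

\begin{proof}
Since $F(b)=F(r)$, Condition (S) reads $F(b)-F(\theta)\leq A(t)[(b-\theta)+(r-b)]$ on $[\tl,b]$. For each $y\in[0,w(b))$, apply this to the left endpoint of the interval $\{\theta\in[\tl,b]:w(\theta)>y\}$. Integrating over $y$ gives
\[
\int_{\tl}^{b}w\d F\leq A(t)\Bigl[\int_{\tl}^{b}w\d\theta+(r-b)w(b)\Bigr].
\]
Now \eqref{eq:S} follows from $\int_{\tl}^bw\d\theta=b\,u(b)-\tl u(\tl)\leq b\,w(b)-c(q(b))$. Under lower censorship, both sides of \eqref{eq:S} equal $A(t)(r-t)k$, because $c(k)=tk$.

If $r\geq\tu$, then $b=\tu$ and $w(b)\leq q(b)$. Since $k$ maximizes $rx-c(x)$, inequality \eqref{eq:S} gives $\E[q]=\E[w]\leq A(t)[rk-c(k)]=V(k)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Let $(q,q)$ be the outcome of a deterministic rating.

(a) Lemma~\ref{lem:compare} gives $\E[q]\leq V(k)\leq\max V$, which is the first claim.

If $f$ is increasing, take $m=\tu$. Then \eqref{eq:k} holds with $a=\tu$ and $x=q_f(\tu)$, so $k\geq q_f(\tu)$, and a pass/fail test attains $V(k)$. Starting from an optimal $q$, this test is optimal. If instead $\theta_c(\tl)\geq\tu$, any best cutoff $t$ has $q_i(t)\geq q_i(\tl)\geq q_f(\tu)$, so a pass/fail test again attains $\max V$.

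If $f$ is decreasing, take $m=\tl$. Then \eqref{eq:k} and $u(\tl)\geq0$ force $k\leq q_i(\tl)$, so $\E[q]\leq V(k)\leq V(q_i(\tl))$.

(b) Use the notation of Lemma~\ref{lem:S}, which settles the case $r\geq\tu$. Suppose that $r<\tu$, and let $G(\theta)=\theta[u(\theta)-u_k(\theta)]$. On $[r,\tu]$ we have $G\leq0$, because $w=q$ and lower censorship gives these types their full-revelation payoff. By Lemma~\ref{lem:S} and integration by parts,
\[
\E[q]-V(k)\leq A(t)G(r)+\int_r^{\tu}G'f\d\theta
=[A(t)-f(r)]G(r)+f(\tu)G(\tu)-\int_r^{\tu}Gf'\d\theta .
\]
Letting $\theta\uparrow r$ in (S) gives $A(t)\geq f(r)$, and (C) gives $f'\leq0$ on $[r,\tu]$. So every term is nonpositive.
\end{proof}

\subsection{Proofs for Section~\ref{sec:stoch}}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
(a) For any outcome, with $k$ as in Lemma~\ref{lem:compare}, the function $\psi=\epsilon\,\one\{\theta>m\}\one\{q\geq k\}$ is bounded, nonnegative, and increasing, so Lemmas~\ref{lem:compare} and~\ref{lem:basic}(a) give
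\[
\E[q]\leq V(k)+\E[\psi\cdot(w-q)]\leq V(k)\leq\max V .
\]

If $f$ is log-concave, it is single-peaked, and beyond the mode $\epsilon$ is the product of the nonnegative increasing functions $\theta$ and $-f'/f$. If $f$ is increasing, the hypothesis holds with $m=\tu$, and a pass/fail test attains $\max V$ by Proposition~\ref{prop:det}(a).

(b) Lemma~\ref{lem:S} gives $\E[q]\leq V(q_i(t))$ for every outcome. Both ratings attain this value because $q_i(t)\geq q_f(\tu)$.

(c) If $A(t)$ is a strict subgradient at $t$, then (S) holds. Moreover, $F(\theta)-F(t)=A(t)(\theta-t)$ at $\theta=\theta_c(t)>t$, so strictness forces $\theta_c(t)>\tu$.

Now let $t$ be a best cutoff. We have $V(q_i(t))=\int_t^{\tu}\max\{q_i(t),q_f\}\d F$ and $q_i'(t)=q_i(t)/(\theta_c(t)-t)$, so the derivative of $V(q_i(t))$ is $q_i(t)[A(t)-f(t)]$. Hence
\begin{equation}\label{eq:foc}
A(t)\leq f(t),\quad\text{with equality if }t>\tl .
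\end{equation}
If $f(t)$ is a strict subgradient at $t$, then by \eqref{eq:foc} so is $A(t)$, and the previous paragraph applies.

Finally, suppose that $f$ is single-peaked at $m$ and $\theta_c(\tl)\geq\tu$, so that $r=\theta_c(t)\geq\tu$. If $t>m$, then $r>\tu$, and $A(t)<f(t)$ because the density decreases on $[t,\tu]$ and vanishes on $(\tu,r]$. This contradicts \eqref{eq:foc}, so $t\leq m$. The function $F(\theta)-F(t)-A(t)(\theta-t)$ is convex on $[\tl,m]$, and hence nonnegative there by \eqref{eq:foc}. It is concave on $[m,r]$ and vanishes at $r$, so it is nonnegative there too. This is (S).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
Let $(q,q)$ be the optimal deterministic outcome. In the given interval, choose interior types $a<\theta_1<\theta_2<b$ and a number $e$ with $\epsilon(\theta_1)>e>\epsilon(\theta_2)$. Let $J=[q_f(a),q_f(b)]$, and fix $z_0\in(q_f(\theta_1),q_f(\theta_2))$.

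Let $p\colon Q\to[0,1]$ be the sum of two smooth bumps inside $J$, centered at $q_f(\theta_1)$ and $q_f(\theta_2)$. Make them narrow enough that $(\epsilon-e)(z_0-q)>0$ wherever $p(q)>0$, and choose their heights so that $\E[p(q)(z_0-q)]=0$. Then
\begin{equation}\label{eq:gain}
\E[\epsilon\,p(q)(z_0-q)]=\E[(\epsilon-e)\,p(q)(z_0-q)]>0 .
\end{equation}

\emph{The rating.}
For small $\delta>0$, send qualities outside $q(\Theta)$ to $\varnothing$, which pays zero. Give each $x\in q(\Theta)$ the signal $\mathsf{pass}$ with probability $\delta p(x)$, and reveal it otherwise. If $\mathsf{pass}$ pays $z\in Q$, the payoff from $x\in q(\Theta)$ is
\[
x+\delta p(x)(z-x)-c(x)/\theta .
\]
Since $c''$ is bounded away from zero on $J$, this is strictly concave on $J$ for all $(\theta,z)$ once $\delta$ is small. The perturbation vanishes outside $J$ and near its endpoints.

For a type outside $[a,b]$, the best point of $J$ is therefore an endpoint, so his old choice remains optimal. For a type in $[a,b]$, every quality outside $J$ is worse than the nearer endpoint, so he chooses the unique maximizer on $J$. Denote these choices by $q_{\delta,z}$. By the maximum theorem they are continuous in $(\delta,z)$, and $q_{0,z}=q$.

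\emph{Equilibrium.}
The continuous function $z\mapsto\E[p(q_{\delta,z})(z-q_{\delta,z})]$ is nonpositive at $0$ and nonnegative at $q_{\max}$, so it has a zero $z_\delta$. This zero is the posterior mean after $\mathsf{pass}$, and so $q_\delta=q_{\delta,z_\delta}$ is an equilibrium quality schedule. As $\delta\to0$, we have $q_\delta\to q$ pointwise, and hence $z_\delta=\E[p(q_\delta)q_\delta]/\E[p(q_\delta)]\to z_0$.

\emph{The gain.}
Let $u^\delta$ be the new equilibrium payoff. Each type's old and new choices are available under both ratings, so
\[
p(q)(z_\delta-q)\leq\frac{u^\delta-u}{\delta}\leq p(q_\delta)(z_\delta-q_\delta).
\]
Both bounds vanish at $\tl$ and $\tu$, and both converge boundedly to $p(q)(z_0-q)$. By \eqref{eq:identity} and \eqref{eq:gain},
\[
\frac{\E[q_\delta]-\E[q]}{\delta}\longrightarrow\E[\epsilon\,p(q)(z_0-q)]>0 .
\]
So for small $\delta$ the new rating beats every deterministic one.

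If $f$ is decreasing, Proposition~\ref{prop:det}(a) provides an optimal deterministic rating with $q=q_f$ on $(\theta_c(\tl),\tu)$. This proves the last claim.
\end{proof}

\end{appendices}

\singlespacing

\end{document}
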